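# The follow-the-leader limit for all integrable data: sharp rates and convergence uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Rosini proved that the follow-the-leader system converges, locally in time, to the entropy solution of $\rho_t+(\rho v(\rho))_x=0$. They require bounded, compactly supported data, and either a BV bound or a concavity condition. We prove convergence for every nonnegative $L^1$ datum and every nonincreasing velocity with locally Lipschitz flux, and we obtain the sharp rate for data rougher than BV. Under a nondegeneracy condition at vacuum only, the $L^1$ convergence is uniform on the whole time axis. For uniformly concave fluxes, the distribution functions converge at the sharp rate $(\log N)/N$, uniformly in time.

## 1. Introduction

### Setting

Consider
$$\rho_t+f(\rho)_x=0,\qquad f(\rho)=\rho v(\rho),\qquad \rho(0)=\bar\rho\ge0,\qquad \int\bar\rho=L\in(0,\infty).$$
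Except in Section 7, we assume that **$v$ is continuous and nonincreasing on $[0,\infty)$ and $f$ is locally Lipschitz.** We write $\rho(t)=S_t\bar\rho$ for the Kružkov entropy solution. For unbounded data, $S_t$ is the unique extension by $L^1$ continuity.

Let $N\ge3$ and $\ell=L/N$. The follow-the-leader system is
$$\dot x_i=v_i:=v(\rho_i)\quad(0\le i\le N),\qquad \rho_i=\frac{\ell}{d_i},\quad d_i=x_{i+1}-x_i\quad(0\le i<N),$$
with the convention $\rho_{-1}=\rho_N=0$. We call $[x_i,x_{i+1})$ a cell and put
$$\rho^N(t)=\sum_{i=0}^{N-1}\rho_i\mathbf 1_{[x_i,x_{i+1})},\qquad e_N(t)=\|\rho^N(t)-\rho(t)\|_{L^1(\mathbb R)}.$$
Let $F(t,x)=\int_{-\infty}^x\rho(t)$ and $F^N(t,x)=\int_{-\infty}^x\rho^N(t)$.

The initial positions are $x_i(0)=\min\{x:F(0,x)=i\ell\}$ for $0<i<N$. If $\bar\rho$ has compact support, $x_0(0)$ and $x_N(0)$ are the extreme points of the support, as in [1]. Otherwise the first and last cells have the same length as their neighbours. In both cases
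$$\|\rho^N(0)\|_\infty\le\|\bar\rho\|_\infty,\qquad \|F^N(0)-F(0)\|_\infty\le\ell.$$

### Previous results

Di Francesco and Rosini [1] proved convergence in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$, without a rate. They assume that $\bar\rho$ is bounded with compact support, that $v\in C^1$ is strictly decreasing, and that either $\bar\rho\in BV$ or $\rho v'(\rho)$ is nonincreasing. Later work went in three directions.

* **Qualitative convergence.** Compact support was relaxed in [2], and more general initial discretisations were treated in [3]. Holden and Risebro [4] treated the model as a monotone Lagrangian scheme away from vacuum. For bounded densities without BV estimates, convergence was obtained by Storbugt [5] through compensated compactness, and by Cardaliaguet [6, §3.3] for uniformly concave fluxes. Discrete Oleinik inequalities were refined in [7].
* **Rates.** Marconi, Radici and Stra [8] proved the rate $N^{-1/2}$ for BV data on bounded time intervals, and showed that it is sharp. Ørke [9] proved a rate of order $1/2$ for a particle scheme with general flux.
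* **Other schemes.** Fully discrete versions are treated in [10]. A Godunov-type scheme for non-monotone $v$ and BV data is treated in [11].

To my knowledge, no earlier result covers arbitrary $L^1$ data, gives a rate below BV regularity, or is uniform in time.

### New results

Let $\omega(h)=\sup_{|y|\le h}\|\bar\rho(\cdot+y)-\bar\rho\|_1$ and $\delta_N=(\log N)/N$.

**Theorem 1.**

(a) For every $\bar\rho\in L^1$ as above and every $T>0$, we have $\sup_{t\le T}e_N(t)\to0$. The same holds for any other initial positions such that $e_N(0)\to0$.

(b) Suppose that $\bar\rho\le R$ is supported in an interval of length $D$, and that $v$ is $\lambda$-Lipschitz on $[0,R]$. Then
$$e_N(t)\le 13\Big(1+\frac{\lambda Rt}{D}\Big)\,\omega\Big(\frac D{\sqrt N}\Big).$$

For $\alpha>0$, we say that $(C_\alpha)$ holds on $(0,R]$ if $f\in C^2((0,R])$ and, for some $A\ge1$,
$$A^{-1}r^{\alpha-1}\le -f''(r)\le A\,r^{\alpha-1}\qquad(0<r\le R).$$
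The case $\alpha=1$ is uniform concavity. The velocity $v=1-\rho^\alpha$ satisfies $(C_\alpha)$. Put $\nu=\min\{\frac12,\frac1{1+\alpha}\}$.

**Theorem 2.** Assume $(C_\alpha)$ on $(0,R]$ and $\bar\rho\le R$. There is a constant $C$, depending only on $\alpha$ and $A$, such that for all $t>0$:

(a) $\|F^N(t)-F(t)\|_\infty\le CL\,\delta_N$;

(b) $v_{i+1}-v_i\le C\,(x_{i+1}-x_i)/t$ for $0\le i<N$;

(c) for every compact interval $I_0$,
$$e_N(t)\le C\Big(L+|I_0|\,(L/t)^{\frac1{1+\alpha}}\Big)\delta_N^{\,\nu}+2\int_{\mathbb R\setminus I_0}\bar\rho .$$

For compactly supported data, (a) gives the rate $\delta_N$ in the 1-Wasserstein distance on bounded time intervals, both for $\rho^N$ and for the empirical measure. Part (b) does not require monotonicity of $\rho v'(\rho)$.

**Theorem 3.** Assume $(C_\alpha)$ on $(0,r]$ for some $r>0$, however small. For example, $(C_1)$ holds near $0$ if $v$ is $C^2$ near $0$ and $v'(0)<0$. Then, for every $\bar\rho\in L^1$ as above,
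$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \|\rho^N(t)-\rho(t)\|_{L^1(\mathbb R)}=0 .$$
If the hypotheses of Theorem 1(b) also hold, then
$$\sup_{t\ge0}e_N(t)\le C'\big(\omega(D/\sqrt N)+\delta_N^{\,\nu}\big),\qquad C'=C'(v,L,R,D).$$

In particular, if $\alpha\le1$ and $\omega(h)=O(h^s)$ with $0<s<1$, the error is $O(N^{-s/2})$ uniformly in time.

**Proposition 4 (sharpness).**

(a) There is a smooth $v$ with $v'<0$ and the following property. For each $s\in(0,1]$ there are a bounded, compactly supported $\bar\rho$ with $\omega(h)=O(h^s)$ and a time $t>0$ such that $\liminf_N N^{s/2}e_N(t)>0$.

(b) For $v=1-\rho$ and $\bar\rho=\mathbf 1_{[-1,0]}$, we have $\sup_t\|F^N(t)-F(t)\|_\infty\ge\delta_N/4$.

(c) There is a strictly decreasing $v\in C^1([0,\infty))$ with strictly concave flux such that, for $\bar\rho=\mathbf 1_{[-1,0]}$, we have $\sup_te_N(t)\ge1/4$ for every $N$.

So Theorem 3 fails without a hypothesis at vacuum. I do not claim that the term $\delta_N^\nu$ is optimal. For BV data and $\alpha\le1$, it leaves a gap of $\sqrt{\log N}$ in the uniform-in-time rate.

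**Methods.** Theorem 1 uses the doubling of variables of Kružkov and Kuznetsov [12, 13]. The idea of putting all derivatives on the exact solution is due to Cockburn and Gremaud [14], who worked on fixed grids. Here the cells move and can be arbitrarily long. We handle this with an exponential kernel and a comparison solution lifted above vacuum.

Theorem 2(a) follows from explicit discrete barriers. It is an analogue of the $\varepsilon|\log\varepsilon|$ vanishing viscosity rate of [15, 16]. Part (b) modifies the induction in [1], and (c) is an interpolation in the spirit of Nessyahu and Tadmor [17].

## 2. Preliminaries

Replacing $x$ by $x-v(0)t$, we assume $v(0)=0$ unless stated otherwise.

We use the following standard facts [12, 18]. The semigroup preserves order and mass, is continuous in time in $L^1$, and does not increase total variation. Moreover
$$\int(S_tg-S_t\tilde g)_+\le\int(g-\tilde g)_+,\qquad \int_a^b|S_tg-S_t\tilde g|\le\int_{a-\Lambda t}^{b+\Lambda t}|g-\tilde g|, \tag{1}$$
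where $\Lambda$ is a Lipschitz constant of $f$ on an interval containing the values of $g$ and $\tilde g$.

For a step function $g$ we also have
$$\operatorname{TV}(v(S_tg))\le \operatorname{TV}(v(g)).\tag{2}$$
Indeed, this holds for front tracking approximations, because Riemann solutions and $v$ are monotone. It passes to the limit by lower semicontinuity.

Put $u_i=1/\rho_i$ and $V(u)=v(1/u)$, with $V(\infty)=v(0)$. Then $V$ is nondecreasing and locally Lipschitz on $(0,\infty)$, and
$$\dot x_i=V(d_i/\ell),\qquad \ell\dot u_i=V(u_{i+1})-V(u_i)\qquad(0\le i<N).$$

**Lemma 5.**

(i) $M(t):=\max_i\rho_i(t)$ is nonincreasing. In particular, solutions are global.

(ii) If two solutions satisfy $u_i\ge\tilde u_i$ for all $i$ at time $0$, they do so at all times.

(iii) Let $y_m,\dots,y_n$ be continuous on $[0,T)$, and $C^1$ and strictly ordered on $(0,T)$. Suppose that $y_n\ge x_n$ on $[0,T)$ and that, for $m\le i<n$,
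$$y_i(0)\ge x_i(0),\qquad \dot y_i\ge V\big((y_{i+1}-y_i)/\ell\big).$$
Then $y_i\ge x_i$ on $[0,T)$. The same holds with $\le$ in place of $\ge$.

*Proof.* Use downward induction on $i$. In (iii), if $x_{i+1}\le y_{i+1}$, then $\dot x_i\le\dot y_i$ whenever $x_i>y_i$. So $x_i-y_i$ cannot become positive. The same argument applies to $\tilde u_i-u_i$ in (ii) and to $1/M(0)-u_i$ in (i). ∎

For a level $k>0$, put
$$\chi_i=\mathbf 1_{\{\rho_i>k\}},\qquad W_i=(v(k)-v_i)_+=\chi_i\,(v(k)-v_i),\qquad H_i=(\chi_{i+1}-\chi_i)(v(k)-v_{i+1}).$$
Monotonicity of $v$ gives $H_i\ge0$. Direct substitution gives
$$\chi_i(v_i-v_{i+1})=W_{i+1}-W_i-H_i\qquad(-1\le i<N).\tag{3}$$

**Lemma 6.** For all $k>0$, $t\ge0$ and $0\le j\le N$,
$$x_j(0)-L/k-|v(k)|t\le x_j(t)\le x_j(0),\tag{4}$$
$$t\,k\,\big(v(k)-v(M(t))\big)\le L.\tag{5}$$

*Proof.* By (3), for almost every $t$,
$$\frac d{dt}\sum_{i=j}^{N-1}(\ell-kd_i)_+=k\sum_{i=j}^{N-1}\chi_i(v_i-v_{i+1})\le-kW_j.$$
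Hence $k\int_0^tW_j\le L$. Since $v(k)-W_j\le v_j\le0$, this proves (4).

By Lemma 5(ii), it suffices to prove (5) when all initial densities equal $M(0)$. In that case $u_i(h)\ge u_i(0)$ by (i), so $u_i(t+h)\ge u_i(t)$ by (ii). Thus each $W_j$ is nonincreasing in time, and $tkW_j(t)\le L$. ∎

Let $I_0$ be a compact interval, and let $I$ be $I_0$ extended to the left by $L/k+|v(k)|t$. By (4), every cell initially contained in $I_0$ lies in $I$ at time $t$. Therefore
$$\int_{\mathbb R\setminus I}\rho^N(t)\le\int_{\mathbb R\setminus I_0}\rho^N(0)+2\ell.\tag{6}$$

## 3. Proof of Theorem 1

The key estimate uses no bound of any kind on $\rho^N$.

**Lemma 7.** Let $\varepsilon>0$ and $\kappa=\ell/\varepsilon$. Let $g\ge0$ be a compactly supported BV function, and put
$$\sigma(t)=S_t\max(g,\kappa),\qquad B=\sup_t\operatorname{TV}(v(\sigma(t))).$$
Then, for arbitrary initial positions,
$$\int(\rho^N(t)-\sigma(t))_+\le\int(\rho^N(0)-g)_++2\varepsilon \operatorname{TV}(g)+\tfrac12\kappa Bt .$$

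*Proof.* Let $J(x)=e^{-|x|/\varepsilon}/(2\varepsilon)$ and $q(r,k)=f(\max(r,k))-f(k)$.

*Step 1: a discrete entropy inequality.* Fix $y\in\mathbb R$ and $k\ge\kappa$. Put $\varphi=J(\cdot-y)$ and $\varphi_i=\varphi(x_i)$, and let $\bar\varphi_i$ be the mean of $\varphi$ on the $i$-th cell. Define
$$\mathcal R(k,y)=\frac d{dt}\int(\rho^N-k)_+\varphi\,dx-\int q(\rho^N,k)\varphi'\,dx .$$
Since $\dot\rho_i=\rho_i(v_i-v_{i+1})/d_i$, for almost every $t$ we have
$$\begin{aligned}
\mathcal R&=\sum_{i=0}^{N-1}\chi_i\Big[\rho_i(v_i-v_{i+1})\bar\varphi_i+(\rho_i-k)(v_{i+1}\varphi_{i+1}-v_i\varphi_i)-(\rho_iv_i-kv(k))(\varphi_{i+1}-\varphi_i)\Big]\\
&=\sum_{i=0}^{N-1}\chi_i(v_i-v_{i+1})\,\rho_i(\bar\varphi_i-\varphi_{i+1})-k\sum_{i=-1}^{N-1}H_i\varphi_{i+1}.
\end{aligned}$$

Put $h_i=\min(d_i,\varepsilon)$ and $h_{-1}=\varepsilon$. For $-1\le i<N$, let $\mu_i$ be the probability measure on $[x_{i+1}-h_i,x_{i+1}]$ with density $2(x-x_{i+1}+h_i)/h_i^2$. Set
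$$\psi_i=-\frac\ell2\int\varphi'\,d\mu_i .$$
If $\chi_i=1$, then $d_i<\ell/k\le\varepsilon$. Integration by parts then gives $\rho_i(\bar\varphi_i-\varphi_{i+1})=\psi_i$. Hence, by (3),
$$\mathcal R=\sum_{i=-1}^{N-1}(W_{i+1}-W_i)\psi_i-\sum_{i=-1}^{N-1}H_i(\psi_i+k\varphi_{i+1}).$$
Because $|\varphi'|=\varphi/\varepsilon$ and $h_i\le\varepsilon$,
$$|\psi_i|\le\frac{\kappa}{2}\,\varphi_{i+1}\int_0^12(1-s)e^s\,ds=(e-2)\kappa\,\varphi_{i+1}\le k\varphi_{i+1}.$$
So the second sum is nonnegative. Summing by parts, with $W_{-1}=W_N=0$, we obtain
$$\mathcal R(k,y)\le\frac\ell2\sum_{i=0}^{N-1}(v(k)-v_i)_+\,(J_{i-1}-J_i)'(y),\qquad J_i(y):=\int J(x-y)\,d\mu_i(x).\tag{7}$$

*Step 2: moving the derivative to $\sigma$.* The supports of the $\mu_i$ are ordered. For any points $\xi_i\in\operatorname{supp}\mu_i$,
$$\sum_i|J(\xi_i-y)-J(\xi_{i-1}-y)|\le\operatorname{TV}(J)=1/\varepsilon.$$
Integrating against the product of the $\mu_i$ gives $\sum_i|J_i(y)-J_{i-1}(y)|\le1/\varepsilon$ for every $y$.

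Since $\sigma\ge\kappa$, we may take $k=\sigma(s,y)$ in (7). The variation measure of $y\mapsto(v(\sigma(s,y))-v_i)_+$ is dominated by $|\partial_yv(\sigma(s))|$. After an integration by parts, the $y$-integral of the right side of (7) is therefore at most
$$\frac\ell2\int\sum_i|J_i-J_{i-1}|\;d|\partial_yv(\sigma(s))|\le\frac{\kappa B}2.\tag{8}$$

*Step 3: doubling the variables.* Put
$$E(t,s)=\iint(\rho^N(t,x)-\sigma(s,y))_+J(x-y)\,dx\,dy,$$
$$Q(t,s)=\iint q(\rho^N(t,x),\sigma(s,y))J'(x-y)\,dx\,dy.$$
By (7) and (8), for $t_1<t_2$,
$$E(t_2,s)-E(t_1,s)\le\int_{t_1}^{t_2}\big(Q(t,s)+\tfrac12\kappa B\big)\,dt .$$
The entropy inequality for $\sigma$, with the entropy $(\rho^N(t,x)-\sigma)_+$, gives for $s_1<s_2$
$$E(t,s_2)-E(t,s_1)\le-\int_{s_1}^{s_2}Q(t,s)\,ds .$$
For fixed $N$, the function $Q$ is continuous, because both densities are bounded and $L^1$-continuous in time.

Apply the two inequalities alternately along a staircase from $(0,0)$ to $(t,t)$, and let the mesh tend to zero. The $Q$ terms cancel in the limit, so $E(t,t)\le E(0,0)+\kappa Bt/2$. Finally, at every time,
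$$\Big|E(t,t)-\int(\rho^N(t)-\sigma(t))_+\Big|\le\operatorname{TV}(\sigma(t))\int|x|J\,dx\le\varepsilon\operatorname{TV}(g).$$
Since $\sigma(0)\ge g$, the lemma follows. ∎

**Removing the lift.** Let $I$ be a bounded interval. By (1), $\int_I|\sigma(t)-S_tg|\le\kappa(|I|+2\Lambda t)$. Hence
$$\int(\rho^N(t)-\rho(t))_+\le\int_{\mathbb R\setminus I}\rho^N(t)+\int(\rho^N(t)-\sigma(t))_++\kappa(|I|+2\Lambda t)+\int(g-\bar\rho)_+ .$$
The left side equals $e_N(t)/2$, because the two masses agree. Also $\int(\rho^N(0)-g)_+\le e_N(0)/2+\int(\bar\rho-g)_+$. Lemma 7 now gives
$$e_N(t)\le e_N(0)+2\|\bar\rho-g\|_1+4\varepsilon\operatorname{TV}(g)+\kappa\,(Bt+2|I|+4\Lambda t)+2\int_{\mathbb R\setminus I}\rho^N(t).\tag{9}$$

**The initial error.** The function $g_\varepsilon=\bar\rho*\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ satisfies
$$\|\bar\rho-g_\varepsilon\|_1\le\omega(\varepsilon),\qquad \varepsilon\operatorname{TV}(g_\varepsilon)\le\omega(\varepsilon).$$
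On each interior cell, $\rho^N(0)$ is the mean of $\bar\rho$. For compactly supported data this holds on every cell. The cells of this kind with length at most $\varepsilon$ contribute to $e_N(0)$ a total of at most
$$2\|\bar\rho-g_\varepsilon\|_1+\varepsilon\operatorname{TV}(g_\varepsilon)\le3\omega(\varepsilon).$$
Any single cell contributes at most $2\ell$, and the region outside $[x_1,x_{N-1}]$ contributes at most $4\ell$. At most $2a/\varepsilon+2$ cells longer than $\varepsilon$ meet $[-a,a]$. Thus
$$e_N(0)\le3\omega(\varepsilon)+2\ell\,(2a/\varepsilon+4)+2\int_{|x|>a}\bar\rho .$$
It follows that $e_N(0)\to0$.

**Proof of (a).** In (9), take a compactly supported step function $g\ge0$, $\varepsilon=\kappa=\sqrt\ell$, and $I=[-a-L-|v(1)|T,\,a]$. By (2), $B\le\operatorname{TV}(v(g))$. The constant $\Lambda$ is also bounded independently of $N$. Using (6),
$$\limsup_N\,\sup_{t\le T}e_N(t)\le2\|\bar\rho-g\|_1+2\int_{|x|>a}\bar\rho .$$
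The right side can be made arbitrarily small.

**Proof of (b).** Take $\varepsilon=D/\sqrt N$ and $g=g_\varepsilon$. By subadditivity, $2L=\omega(D)\le2\sqrt N\,\omega(\varepsilon)$. Together with $L\le RD$, this gives
$$\kappa D=L/\sqrt N\le\omega(\varepsilon),\qquad \kappa\le R,\qquad \kappa/\varepsilon\le R/D.$$
At most $\sqrt N$ initial cells are longer than $\varepsilon$, so $e_N(0)\le3\omega(\varepsilon)+2L/\sqrt N\le5\omega(\varepsilon)$.

Take $I=[x_0(t),x_N(t)]$. Then $|I|\le D+\lambda Rt$, $\Lambda\le2\lambda R$ and $B\le\lambda\omega(\varepsilon)/\varepsilon$. Substituting in (9) gives
$$e_N(t)\le(13+11\lambda Rt/D)\,\omega(\varepsilon).\qquad∎$$

## 4. Proof of Theorem 2

In this section all constants, including those implicit in $\asymp$, depend only on $\alpha$ and $A$. Neither solution takes values above $R$. We may therefore redefine $f''(r)=f''(R)(r/R)^{\alpha-1}$ for $r>R$, so that $(C_\alpha)$ holds on $(0,\infty)$. Note that $f'(0)=v(0)=0$.

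### 4.1. The Hopf–Lax formula

Define
$$c(r)=f(r)-rf'(r)=-r^2v'(r)=\int_0^rs|f''(s)|\,ds\asymp r^{1+\alpha},$$
$$U(p)=\frac1{c^{-1}(p)},\qquad G(p)=\int_0^pU,\qquad \Gamma(t,m)=tG(m/t).$$
For $p=c(r)$ we have $G(p)=-f'(r)$ and $G(p)-pU(p)=-v(r)$. Hence
$$\partial_m\Gamma=U(m/t),\qquad \partial_t\Gamma=-V(U(m/t)),\qquad \Gamma(0+,m)=0.\tag{10}$$
The function $U$ is decreasing. Put $\theta=A^2/(1+\alpha)$ and $K=A^2(1+\alpha)/\alpha$. Condition $(C_\alpha)$ gives $rc'/c\ge1/\theta$ and $r|f'|\le Kc$. Equivalently,
$$p^\theta U(p)\text{ is nondecreasing},\qquad G(p)\le KpU(p).\tag{11}$$

Extend $f$ evenly and write $F_0=F(0,\cdot)$. For a strictly concave, superlinear $C^1$ flux, the Hopf–Lax formula [18] states that
$$F(t,x)=\max_y\Big\{F_0(y)-tf^\sharp\Big(\frac{x-y}t\Big)\Big\},\qquad f^\sharp(\xi)=\sup_r\,(f(r)-\xi r).$$
Since $F_0$ is nondecreasing and $f^\sharp\ge0=f^\sharp(0)$, only $y\ge x$ matters. Also $f^\sharp(-G(p))=p$. Thus
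$$F(t,x)=\max_{m\ge0}\big\{F_0(x+\Gamma(t,m))-m\big\}.\tag{12}$$

### 4.2. Proof of (a)

We sample $\Gamma$ on two slightly distorted mass grids, which do not depend on time.

**Lemma 8.** There are increasing sequences $(m_j)_{j\ge0}$ and $(n_j)_{j\ge0}$, with $m_0=0$ and $n_0>0$, such that for all $t>0$
$$\Gamma(t,m_j)-\Gamma(t,m_{j-1})\le\ell\,U(m_j/t)\qquad(j\ge1),\tag{13}$$
$$\Gamma(t,n_{j+1})-\Gamma(t,n_j)\ge\ell\,U(n_j/t)\qquad(j\ge0),\tag{14}$$
and such that $m_j\ge j\ell-C\ell\log N$ and $n_j\le j\ell+C\ell\log N$ for $j\le N$.

*Proof.* Set
$$m_1=\ell/K,\qquad m_j=m_{j-1}+\ell\,(1+\ell/m_{j-1})^{-\theta}\quad(j\ge2).$$
For $j=1$, (13) follows from the second part of (11). For $j\ge2$, we have $m_j/m_{j-1}\le1+\ell/m_{j-1}$, so the left side of (13) is at most
$$(m_j-m_{j-1})\,U(m_{j-1}/t)\le(m_j-m_{j-1})\Big(\frac{m_j}{m_{j-1}}\Big)^\theta U(m_j/t)\le\ell\,U(m_j/t).$$
These increments are at least $\ell(1+K)^{-\theta}$, so $m_j\ge j\ell/C$. Consequently
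$$m_j-m_{j-1}\ge\ell-\frac{\theta\ell^2}{m_{j-1}}\ge\ell-\frac{C\ell}{j-1}.$$
Summing gives the bound on $m_j$.

Choose $b\ge1$ with $(1+2/b)^\theta\le2$, and set
$$n_0=b\ell,\qquad n_{j+1}=n_j+\ell\,(1+2\ell/n_j)^\theta.$$
The increments lie in $[\ell,2\ell]$, so $n_{j+1}/n_j\le1+2\ell/n_j$. By (11), the left side of (14) is at least
$$(n_{j+1}-n_j)\Big(\frac{n_j}{n_{j+1}}\Big)^\theta U(n_j/t)\ge\ell\,U(n_j/t).$$
Since $n_j\ge(j+1)\ell$, we have $n_{j+1}-n_j\le\ell+C\ell/(j+1)$. Summing gives the bound on $n_j$. ∎

Recall that $|F_0(x_i(0))-i\ell|\le\ell$ for all $i$.

*Upper bound for $F$.* Fix $n\le N$ and put $y_{n-j}(t)=x_n(0)-\Gamma(t,m_j)$ for $0\le j\le n$. By (10) and (13), for $j\ge1$,
$$\dot y_{n-j}=V(U(m_j/t))\ge V\big((y_{n-j+1}-y_{n-j})/\ell\big).$$
Also $y_n\ge x_n$ and $y_{n-j}(0)\ge x_{n-j}(0)$. Lemma 5(iii) gives
$$x_i(t)+\Gamma(t,m_j)\le x_{i+j}(0)\qquad(i+j\le N).$$
Consider the expression maximised in (12) at $x=x_i(t)$.

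* If $m\in(m_{j-1},m_j]$ with $i+j\le N$, it is at most $(i+j+1)\ell-m_{j-1}$.
* If $m>m_{N-i}$, it is at most $L-m_{N-i}$.
* If $m=0$, it is at most $(i+1)\ell$.

Therefore $F(t,x_i(t))\le i\ell+C\ell\log N$.

*Lower bound for $F$.* Fix $t$ and $i$, and put
$$\xi=\min_{0\le j\le N-i}\{x_{i+j}(0)-\Gamma(t,n_j)\},\qquad y_{i+j}(s)=\xi+\Gamma(t-s,n_j)\quad(0\le s<t).$$
Then $y_{i+j}(0)\le x_{i+j}(0)$. Since $y_N$ decreases and $x_N$ is constant, $y_N\le x_N$. By (10) and (14),
$$\dot y_{i+j}=V\big(U(n_j/(t-s))\big)\le V\big((y_{i+j+1}-y_{i+j})/\ell\big).$$
Apply Lemma 5(iii) and let $s\uparrow t$ to get $\xi\le x_i(t)$. So $x_{i+j}(0)\le x_i(t)+\Gamma(t,n_j)$ for some $j$. By (12),
$$F(t,x_i(t))\ge(i+j-1)\ell-n_j\ge i\ell-C\ell\log N.$$

Finally, $F^N(t,x_i(t))=i\ell$, and both $F$ and $F^N$ are nondecreasing in $x$ with values in $[0,L]$. This proves (a).

### 4.3. Proof of (b)

We have $V'(u)=c(1/u)\asymp u^{-1-\alpha}$ and $-V''(u)\asymp u^{-2-\alpha}$. Define
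$$w=(V')^{-1/(1+\alpha)},\qquad P=wV'=(V')^{\alpha/(1+\alpha)}.$$
Then $w(u)\asymp u$ and $w'\ge\beta$ for a constant $\beta>0$. The function $P$ is positive and decreasing.

Put $z_i=\dot u_i/w(u_i)$. Then $\dot v_i=P(u_i)z_i$ and $\ell w(u_i)z_i=v_{i+1}-v_i$. Differentiating the last identity gives
$$\dot z_i=-w'(u_i)z_i^2+\frac{P(u_{i+1})z_{i+1}-P(u_i)z_i}{\ell\,w(u_i)},$$
where the term containing $z_{i+1}$ is absent for $i=N-1$.

We claim that $z_i\le1/(\beta t)$, and argue by downward induction on $i$. Suppose that $z_i>1/(\beta t)$ at some time. If $i<N-1$, then at that time $u_{i+1}>u_i$ and $z_{i+1}<z_i$, so the fraction is nonpositive. It is also nonpositive if $i=N-1$. Hence
$$\dot z_i\le-\beta z_i^2<\frac d{dt}\frac1{\beta t}.$$
Since $z_i-1/(\beta t)$ is negative for small $t$, it can never become positive. This proves the claim, and so
$$v_{i+1}-v_i\le\frac{\ell\,w(u_i)}{\beta t}\le\frac{Cd_i}t.$$

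### 4.4. Proof of (c)

Let $k=(L/t)^{1/(1+\alpha)}$, so that $tk^\alpha=L/k$. Inequality (5), at the level $M(t)/2$, gives $\rho^N(t)\le Ck$.

Let $I'$ be an open interval with $|I'|\ge L/k$. Upward jumps of $v(\rho^N(t))$ occur only at right endpoints of cells. Among the cells whose right endpoint lies in $I'$, all but at most one are contained in $I'$. Total variation is at most twice the positive variation plus the oscillation. So (b) gives
$$\operatorname{TV}(v(\rho^N(t));I')\le C|I'|/t+Ck^\alpha\le C|I'|/t.\tag{15}$$
By Theorem 1(a) and lower semicontinuity, $\rho(t)$ also satisfies (15) and $\rho(t)\le Ck$.

Let $I$ be $I_0$ extended as in (6). Then $L/k\le|I|\le|I_0|+CL/k$. Put $\gamma=\max(1,\alpha)$, so that $\nu=1/(1+\gamma)$. Since $|v'(r)|\asymp r^{\alpha-1}$,
$$\big(|a-b|/k\big)^\gamma\le C\,|v(a)-v(b)|/k^\alpha\qquad(0\le a,b\le Ck).$$
Let $\varrho$ be either $\rho^N(t)$ or $\rho(t)$. By (15) and Jensen's inequality, for $0<y\le h\le L/k$,
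$$\int_I|\varrho(x+y)-\varrho(x)|\,dx\le Ck|I|\,(hk/L)^{1/\gamma}.$$
By (a), the mean of $\rho^N(t)-\rho(t)$ over any interval $[x,x+h]$ has modulus at most $CL\delta_N/h$. Therefore
$$\int_I|\rho^N(t)-\rho(t)|\le Ck|I|\Big[\Big(\frac{hk}L\Big)^{1/\gamma}+\frac{L\delta_N}{hk}\Big].$$
Choosing $h=(L/k)\,\delta_N^{\gamma/(1+\gamma)}$ bounds this by $C(L+k|I_0|)\,\delta_N^\nu$.

Since the masses agree,
$$e_N(t)\le2\int_I|\rho^N(t)-\rho(t)|+2\int_{\mathbb R\setminus I}\rho^N(t).$$
By (6), the last integral is at most $\int_{\mathbb R\setminus I_0}\bar\rho+4\ell$. As $\ell\le L\delta_N^\nu$, this proves (c). ∎

## 5. Proof of Theorem 3

Condition $(C_\alpha)$ on $(0,r]$ implies $v(r/2)>v(r)$. Put
$$T=\frac{4L}{r\,(v(r/2)-v(r))}.$$
By (5) with $k=r/2$, we have $\rho^N(T)\le r$ for every $N$, whatever the initial datum.

The initial positions associated with the datum $\rho^N(T)$ are exactly the points $x_i(T)$. So Theorem 2(c) applies to the evolution restarted at time $T$. By contraction,
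$$\|S_{t-T}\rho^N(T)-\rho(t)\|_1\le e_N(T).$$
Hence, for every compact interval $I_0$,
$$\sup_{t\ge2T}e_N(t)\le e_N(T)+C\Big(L+|I_0|(L/T)^{\frac1{1+\alpha}}\Big)\delta_N^\nu+2\int_{\mathbb R\setminus I_0}\rho^N(T).\tag{16}$$
Combining (16) with Theorem 1(a) on $[0,2T]$ gives
$$\limsup_N\,\sup_{t\ge0}e_N(t)\le2\int_{\mathbb R\setminus I_0}\rho(T).$$
Letting $I_0$ increase to $\mathbb R$ proves the convergence.

For the rate, take $I_0=[x_0(T),x_N(T)]$ in (16). Its length is at most $D+\lambda RT$, and the last term vanishes. Then apply Theorem 1(b) on $[0,2T]$. ∎

## 6. Proof of Proposition 4

### Part (a)

Here we do not normalise $v(0)$. Take $v$ smooth, with $v'<0$ and $v(r)=1/r$ on $[1,3]$. Let $\bar\rho=g\mathbf 1_{[0,1]}$, where $g:\mathbb R\to[1,3]$ is chosen as follows.

* For $s<1$, let $g(x)=2+(1-2^{-s})\sum_{n\ge0}2^{-ns}\cos(2^{n+4}\pi x)$. This Weierstrass function is $s$-Hölder. Set $s'=s$.
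* For $s=1$, let $g=1+2\cdot\mathbf 1_{(3/16,\infty)}$. Set $s'=0$.

In both cases $\omega(h)=O(h^s)$. Since $f=1$ on $[1,3]$, the function $g$ is a stationary entropy solution. By (1), $\rho(t)=g$ on $I=[1/8,1/4]$ for small $t$.

We claim that, for a fixed small $t>0$ and large $N$, adjacent cells meeting $I$ satisfy
$$|\rho_{i+1}(t)-\rho_i(t)|\le C\ell^{(1+s')/2}.\tag{17}$$

Put $u_i^0=u_i(0)$ for $i<N$ and $u_i^0=u_{N-1}(0)$ for $i\ge N$. Then $u_i^0\in[1/3,1]$ and $|u_i^0-u_j^0|\le C(\ell|i-j|)^{s'}$ for $i\ne j$. Let $Z$ be a Poisson variable with mean $\tau=t/\ell$, and put $\tilde u_i(t)=\mathbb E\,u^0_{i+Z}$.

Since $V(u)=u$ on $[1/3,1]$, these functions solve $\ell\dot{\tilde u}_i=V(\tilde u_{i+1})-V(\tilde u_i)$. The identity $\mathbb E\,\phi(Z+1)=\mathbb E[Z\phi(Z)]/\tau$ and the Cauchy–Schwarz inequality give
$$|\tilde u_{i+1}-\tilde u_i|=\Big|\mathbb E\Big[\Big(\frac Z\tau-1\Big)\big(u^0_{i+Z}-u^0_{i+\lfloor\tau\rfloor}\big)\Big]\Big|\le C\tau^{-1/2}\ell^{s'}(\tau+1)^{s'/2}\le C\ell^{(1+s')/2}.$$

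Let $K_0$ bound both the Lipschitz constant and the oscillation of $V$ on $[1/3,\infty)$, and put $\Delta_i=|u_i-\tilde u_i|$. By monotonicity of $V$, we have $\ell\dot\Delta_{N-1}\le K_0$, and $\ell\dot\Delta_i\le K_0\Delta_{i+1}$ for $i<N-1$. Thus
$$\Delta_{N-j}(t)\le\frac{(K_0t/\ell)^j}{j!}\le\Big(\frac{eK_0t}{j\ell}\Big)^j.$$
Particles move to the right. So a cell of index $N-j$ that meets $I$ has $x_{N-j}(0)\le1/4$, and hence $j\ell\ge3/4$. For $t\le3/(8eK_0)$ we get $\Delta_{N-j}\le2^{-3/(4\ell)}$. Since $u_i\ge1/3$, this proves (17).

All cells have length at least $\ell/3$.

If $s=1$, then (17) shows that $\rho^N(t)$ oscillates by at most $1$ on $\{|x-3/16|\le\eta\sqrt\ell\}$, for a small fixed $\eta>0$ and large $N$. The exact solution jumps by $2$ at the centre of this interval. Hence $e_N(t)\ge\eta\sqrt\ell$.

If $s<1$, then (17) gives $\operatorname{TV}(\rho^N(t);I)\le C\ell^{(s-1)/2}$. Test $\rho(t)-\rho^N(t)$ against $\cos(2^{n+4}\pi x)$ on $I$, and integrate the $\rho^N$ term by parts. This gives
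$$e_N(t)\ge\frac{1-2^{-s}}{16}\,2^{-ns}-C\,2^{-n}\ell^{(s-1)/2}.$$
Choose $2^{-n}\in[\eta\sqrt\ell,2\eta\sqrt\ell]$, with $\eta$ small and fixed. The right side is then at least a positive multiple of $\ell^{s/2}$.

### Parts (b) and (c)

Normalise $v(0)=0$ again and let $\bar\rho=\mathbf 1_{[-1,0]}$. Formula (12) holds for any strictly concave, superlinear $C^1$ flux. If $t\ge1/c(1)$, then $\partial_m\Gamma\ge1$ for $m\le1$, and (12) gives
$$F(t,-\Gamma(t,m))=1-m,\qquad \rho(t,-\Gamma(t,m))=c^{-1}(m/t)\qquad(0<m<1).\tag{18}$$

**(b)** Now $v=-\rho$. For $t\ge1$, (18) reads $F(t,x)=1-x^2/(4t)$ on $[-2\sqrt t,0]$.

Define $a_0=0$ and $a_j>a_{j-1}$ by $a_j(a_j-a_{j-1})=2$. The functions $y_{N-j}(t)=-1-a_j\sqrt{t/N}$ solve the particle system for $t>0$. By Lemma 5(iii), $y_0\le x_0$, so $F^N(t,y_0(t))=0$.

We have $a_j^2-a_{j-1}^2=4-4/a_j^2$. Hence $a_j^2\le4j$, and then $a_N^2\le4N-\sum_{j\le N}1/j$. Therefore
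$$\lim_{t\to\infty}F(t,y_0(t))=1-\frac{a_N^2}{4N}\ge\frac{\log N}{4N}.$$

**(c)** Let $b_1=1$, $a_n=e^{-n}b_n$, $b_{n+1}=a_n/2$ and $p_n=a_n^3$. Define a continuous, strictly increasing function $c$ by
$$c(r)=\frac{p_n}2\Big(1+\frac1n\log\frac r{a_n}\Big)\quad\text{on }[a_n,b_n],$$
with affine interpolation on $[b_{n+1},a_n]$, and $c(r)=p_1r^2$ for $r\ge1$.

Then $c(r)\le4r^3$. So $v(r)=-\int_0^rc(s)s^{-2}\,ds$ is strictly decreasing and belongs to $C^1([0,\infty))$. The flux is superlinear, and it is strictly concave because $df'=-dc/r$.

Take $t=1/p_n$. By (18),
$$\log\rho(t,-\Gamma(t,m))=\log a_n+n(2m-1)\qquad(1/2\le m<1).$$
The function $\rho^N(t)$ takes at most $N$ positive values. The set of $m\in[1/2,1)$ for which $\rho$ is within a factor $2$ of one of these values has measure at most $N(\log2)/n$. For all other $m$ in this range, $|\rho^N-\rho|\ge\rho/2$. Since $\rho\,|dx|=dm$,
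$$e_N(1/p_n)\ge\frac12\Big(\frac12-\frac{N\log2}n\Big).$$
Let $n\to\infty$. ∎

## 7. Non-monotone velocities

Any locally Lipschitz $v$ can be written as $v=a+b$, with $a$ nonincreasing, $b$ nondecreasing, and both locally Lipschitz. Consider the scheme of Engquist–Osher type
$$\dot x_i=a(\rho_i)+b(\rho_{i-1})\qquad(0\le i\le N).\tag{19}$$
It differs from the Godunov-type scheme of [11], and it reduces to the follow-the-leader system when $b=0$.

**Theorem 9.** Theorem 1 holds for (19), with $\lambda$ the sum of the Lipschitz constants of $a$ and $b$ on $[0,R]$.

*Proof.* Normalise $a(0)=b(0)=0$. We check the three ingredients of Section 3.

*Maximum principle.* At an index where $\rho_i$ is maximal,
$$\dot d_i=a(\rho_{i+1})-a(\rho_i)+b(\rho_i)-b(\rho_{i-1})\ge0.$$
So $M$ is nonincreasing. In the setting of Theorem 1(b), it follows that $x_N-x_0\le D+\lambda Rt$.

*Displacement.* Identity (3) for $a$, together with its mirror image for $b$, gives
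$$\frac d{dt}\sum_{i=j}^{N-1}(\ell-kd_i)_+\le-k\big(a(k)-a(\rho_j)\big)_++k\big(b(\rho_{j-1})-b(k)\big)_+\le k\big(\dot x_j-a(k)\big).$$
Thus $x_j(t)-x_j(0)\ge a(k)t-L/k$. By reflection, $x_j(t)-x_j(0)\le b(k)t+L/k$. So (6) holds with $I_0$ extended on both sides.

*Lemma 7.* For fixed positions, $\mathcal R$ is linear in the pair consisting of the particle velocities and the flux. It therefore splits into an $a$-part and a $b$-part. Steps 1 and 2 apply directly to the $a$-part. Under $x\mapsto-x$, the $b$-part becomes the corresponding expression for the nonincreasing velocity $-b$. Since $J$ is even, the same steps apply to it. Hence Lemma 7 holds with
$$B=\sup_t\big[\operatorname{TV}(a(\sigma(t)))+\operatorname{TV}(b(\sigma(t)))\big].$$
This is at most $\operatorname{TV}(g)$ times the sum of the Lipschitz constants of $a$ and $b$ on $[0,\max(\|g\|_\infty,\kappa)]$. The rest of Section 3 is unchanged. ∎

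## References

1. M. Di Francesco, M. D. Rosini, *Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit*, Arch. Ration. Mech. Anal. 217 (2015); arXiv:1404.7062.
2. M. Di Francesco, S. Fagioli, M. D. Rosini, *Deterministic particle approximation of scalar conservation laws*, arXiv:1605.05883.
3. F. Ancona, M. Bentaibi, F. Rossi, *On the continuum limit of the Follow-the-Leader model and its stability*, Discrete Contin. Dyn. Syst. 45 (2025).
4. H. Holden, N. H. Risebro, *The continuum limit of Follow-the-Leader models: a short proof*, Discrete Contin. Dyn. Syst. 38 (2018).
5. H. O. Storbugt, *Convergence of rough follow-the-leader approximations and existence of weak solutions for the one-dimensional Hughes model*, Discrete Contin. Dyn. Syst. (2024).
6. P. Cardaliaguet, *A microscopic derivation of a traffic flow model on a junction with two entry lines*, arXiv:2409.01047.
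7. M. Di Francesco, G. Stivaletta, *The one-sided Lipschitz condition in the follow-the-leader approximation of scalar conservation laws*, arXiv:2103.00061.
8. E. Marconi, E. Radici, F. Stra, *Stability of quasi-entropy solutions of non-local scalar conservation laws*, arXiv:2211.02450.
9. M. C. Ørke, *Convergence rate for a semidiscrete approximation of scalar conservation laws*, arXiv:2504.10951.
10. M. Di Francesco, S. Fagioli, V. Iorio, M. D. Rosini, *Fully discrete follow-the-leader approximation of one-dimensional scalar conservation laws with vacuum*, arXiv:2602.01145.
11. M. Di Francesco, *The Follow-the-Leader scheme with non-monotone velocity*, arXiv:2607.28195.
12. S. N. Kružkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).
13. N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).
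14. B. Cockburn, P.-A. Gremaud, *A priori error estimates for numerical methods for scalar conservation laws*, Parts I and II, Math. Comp. 65 (1996) and 66 (1997).
15. L.-P. Chaintron, S. Daudin, *Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton–Jacobi equations*, arXiv:2506.13255.
16. M. Cirant, A. Goffi, *Convergence rates for the vanishing viscosity approximation of Hamilton–Jacobi equations: the convex case*, arXiv:2502.15495.
17. H. Nessyahu, E. Tadmor, *The convergence rate of approximate solutions for nonlinear scalar conservation laws*, SIAM J. Numer. Anal. 29 (1992).
18. C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, Springer, Chapters 6, 11 and 14.
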